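\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Disconnectedness of Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general $e$-gonal curve of genus $g=se(e-2)+3e-4$, where $e\ge4$ and $s\ge1$, and put $n=s(e-1)+2$. We prove that the locus $B(n,ne,n+1)$ of stable bundles of rank $n$ and degree $ne$ with at least $n+1$ independent sections is disconnected, although its Brill--Noether number is $n(s+1)>0$. The connectedness theorem of Fulton and Lazarsfeld therefore does not extend to stable bundles of higher rank, which answers a question of Newstead. There are examples in every rank $n\ge5$, and the number of connected components is unbounded even for tetragonal curves.
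\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge2$, and let $M(n,d)$ be the moduli space of stable bundles of rank $n$ and degree $d$ on $X$. Brill--Noether theory describes the geometry of the closed subsets
$$B(n,d,k):=\{E\in M(n,d)\mid h^0(E)\ge k\}$$
in terms of the {\it Brill--Noether number}
$$\beta(n,d,k):=n^2(g-1)+1-k(k-d+n(g-1)).$$

For line bundles, two statements hold on every curve. The locus is non-empty if $\beta\ge0$ and, by the theorem of Fulton and Lazarsfeld \cite{FL}, it is connected if $\beta>0$. On a general curve its dimension and singular set are also known, and it is irreducible if $\beta>0$ (see \cite{ACGH}). In his list of open problems, Newstead observes that all these statements fail in higher rank, with the possible exception of connectedness. He asks \cite[Question 2.7]{N}:

\smallskip
{\it If $B(n,d,k)\ne\emptyset$ and $\beta(n,d,k)>0$, must $B(n,d,k)$ be connected?}
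\smallskip

We show that the answer is no. Fix integers $e\ge4$ and $s\ge1$, and let $X$ be a general $e$-gonal curve of genus $g=se(e-2)+3e-4$. For $n=s(e-1)+2$ one has $\beta(n,ne,n+1)=n(s+1)$. We prove (see Theorem \ref{main}) that
\begin{equation}
\text{\it $B(n,ne,n+1)$ has at least $C_{e-2}^{\,2s+1}$ connected components,}\tag{A}
\end{equation}
where $C_m=\frac1{m+1}\binom{2m}{m}$ is the Catalan number. The components we construct are irreducible of dimension $n(n-1)-s$. In particular (see Corollary \ref{ranks}),
\begin{equation}
\text{\it disconnected loci with $\beta>0$ exist in every rank $n\ge5$.}\tag{B}
\end{equation}
The first example is $B(5,20,6)$ on a general tetragonal curve of genus $16$, for which $\beta=10$.

The slope in (A) equals the degree of the gonal pencil $A$, so a stable bundle $E$ of this slope and of rank $n$ has no non-zero homomorphism to $A$. Suppose that $n+1$ sections generate $E$ generically, and that the kernel of the evaluation map is $P^{-1}$. The vanishing of $\Hom(E,A)$ then forces $h^1(P\otimes A)$ to be large. For our choice of invariants, $X$ carries a finite set of line bundles $L$ for which this bound is an equality, and adding any point to $L$ violates it. It follows that $L$ cannot change when $E$ moves in $B(n,ne,n+1)$, and each $L$ gives a connected component.

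The examples concern the stable locus on special curves, and the rank divides the degree. They settle the question as it was posed. They do not decide its variants for general curves, for coprime rank and degree, or for semistable bundles.

Section 2 collects the known results that we use. In section 3 we construct and count the line bundles $L$, and in section 4 we build stable bundles from their dual spans. Section 5 contains the proofs of (A) and (B). In section 6 we look more closely at tetragonal curves.

\section{A review of known results}

Several positive results on connectedness in higher rank come from irreducibility theorems. The locus $B(n,d,1)$ is irreducible by Sundaram \cite{Su}. Every non-empty $B(n,d,k)$ with $0<d\le n$ is irreducible by Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}. For $k=n+1$, the main tool is the dual span construction recalled below, which relates these bundles to linear series; see \cite{BBN} for Petri curves. It is well known that a pencil of small degree can destabilize a dual span (see for instance \cite{MS}). Our examples are found among the stable bundles that remain when this happens.

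We write $\cO$ and $K$ for the trivial and canonical bundles of $X$, and $\hom$ for the dimension of $\Hom$. Tensor powers and direct sums are written $A^j$ and $A^{\oplus j}$.

\medskip

Let $\pi:X\to\PP^1$ be a cover of degree $e$ and put $A=\pi^*\cO_{\PP^1}(1)$. The {\it splitting type} of a line bundle $P$ on $X$ is the sequence $\ba=(a_1\ge\dots\ge a_e)$ such that $\pi_*P\cong\cO_{\PP^1}(\ba):=\bigoplus\cO_{\PP^1}(a_i)$. Replacing $P$ by $P(\pm p)$ changes one entry by $\pm1$. Put
$$u(\ba)=h^1(\End\cO_{\PP^1}(\ba))=\sum_{i<j}\max\{0,a_i-a_j-1\}.$$
Let $\Gamma(\ba)$ be the Young diagram which is the union, over $j\in\mathbb Z$, of the rectangles with $h^0(\cO_{\PP^1}(\ba)(j))$ columns and $h^1(\cO_{\PP^1}(\ba)(j))$ rows. A {\it move} on a Young diagram chooses a residue class modulo $e$ and removes all corner boxes $(x,y)$ with $x-y$ in that class; at least one box must be removed. Let $N(\ba)$ be the number of sequences of moves that reduce $\Gamma(\ba)$ to the empty diagram.

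\begin{thm}\label{split}
Let $\pi:X\to\PP^1$ be a general cover of degree $e$ and genus $g$.
\begin{enumerate}
\item[(i)] Line bundles of splitting type $\ba$ exist if and only if $u(\ba)\le g$. They then form a locus of pure dimension $g-u(\ba)$.
\item[(ii)] For every line bundle $P$, the natural map $H^1(X,\cO)\to H^1(\PP^1,\End\pi_*P)$ is surjective.
\item[(iii)] If $u(\ba)=g$, there are exactly $N(\ba)$ line bundles of type $\ba$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are due to H.~Larson \cite{La}, part (ii) being the smoothness statement of that paper. The upper bound on the dimension was found independently by Cook-Powell and Jensen \cite{CJ}. Part (iii) was conjectured in \cite{CJ} and proved by E.~Larson, H.~Larson and Vogt \cite{LLV}, where sequences of moves appear as efficient fillings of $\Gamma(\ba)$, or as reduced words in the affine symmetric group.

\medskip

Let $L$ be a globally generated line bundle with $h^0(L)=r+1$. Its {\it dual span} $F_L$ is defined by
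\begin{equation}\label{span}
0\to L^{-1}\to H^0(L)^*\otimes\cO\to F_L\to0 .
\end{equation}
It has rank $r$ and determinant $L$. Suppose that $|L|$ is birational onto its image, and let $D=p_1+\dots+p_{r-1}$ be general. By the general position theorem \cite[Chapter III]{ACGH}, $|L(-D)|$ is a base point free pencil. Comparing the evaluation maps of $L(-D)$ and $L$ gives the standard exact sequence (see \cite[\S1.4]{Lz})
\begin{equation}\label{points}
0\to\bigoplus_{i=1}^{r-1}\cO(p_i)\to F_L\to L(-D)\to0 .
\end{equation}

We also use the base point free pencil trick: for any bundle $E$, the kernel of
$$H^0(E)\otimes H^0(\cO_{\PP^1}(1))\to H^0(E\otimes A)$$
is $H^0(E\otimes A^{-1})$. On hyperelliptic curves it was combined with stability in \cite[Theorem 6.2]{BMNO} to bound the number of sections, the bound being stronger when the slope equals that of a power of the pencil. Lemma \ref{key} below exploits a similar coincidence of slopes.

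\section{The line bundles}

From now on $e\ge4$ and $s\ge1$ are fixed, and
$$r=s(e-2)+2,\qquad n=r+s,\qquad g=re+e-4 .$$
These are the values of $n$ and $g$ in the introduction, and $r\ge4$. We have
$$\beta(n,ne,n+1)=n\big((n+1)(e-1)-g\big)=n(s+1).$$
The cover $\pi:X\to\PP^1$ is general of degree $e$ and genus $g$. Thus it is simply branched and satisfies Theorem \ref{split}.

Define
$$\Sigma=\{L\in\operatorname{Pic}^{re-1}(X)\mid h^0(L)=r+1,\ h^0(L\otimes A)=r+3\}.$$

\begin{lemma}\label{sigma}
The set $\Sigma$ consists of the line bundles of splitting type
$$\ba=\Big(\Big\lceil\frac{r-1}2\Big\rceil,\ \Big\lfloor\frac{r-1}2\Big\rfloor,\ \underbrace{-s-2,\dots,-s-2}_{e-3},\ -s-3\Big).$$
Moreover $u(\ba)=g$, so $\Sigma$ is finite and non-empty.
\end{lemma}

\begin{proof}
For bundles $U$ and $U'$ on $\PP^1$ of ranks $2$ and $e-2$, Riemann--Roch gives
\begin{equation}\label{ubound}
h^1(U^*\otimes U')\ge(e-2)\deg U-2\deg U'-2(e-2),
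\end{equation}
with equality if $\Hom(U,U')=0$.

Let $L\in\Sigma$. The difference $h^0(L\otimes A)-h^0(L)$ counts the summands of $\pi_*L$ of degree at least $-1$. Hence $\pi_*L=U\oplus U'$, where $U$ is the sum of the two such summands, and $\deg U=h^0(L)-2=r-1$. Since $\chi(L)=4-e$, we have $\deg\pi_*L=4-2e$, and so
$$\deg U'=5-2e-r=-(s+2)(e-2)-1.$$
The right side of (\ref{ubound}) is then $re+e-4=g$. By Theorem \ref{split}(i), $h^1(\End U)=h^1(\End U')=0$. Thus the degrees of the summands of $U$ differ by at most $1$, and likewise for $U'$. This says that $L$ has type $\ba$.

Conversely, a line bundle of type $\ba$ lies in $\Sigma$, and the same calculation gives $u(\ba)=g$.
\end{proof}

For $L\in\Sigma$ we read off
\begin{equation}\label{hL}
h^0(L\otimes A^j)=r+1+2j\quad(-1\le j\le s),\qquad h^1(L\otimes A)=r-1 .
\end{equation}

\begin{lemma}\label{free}
Let $L\in\Sigma$.
\begin{enumerate}
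\item[(i)] $L$ is globally generated and $|L|$ is birational onto its image.
\item[(ii)] $h^1(L\otimes A(D))<r-1$ for every non-zero effective divisor $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p$ were a base point of $L$, the type of $L(-p)$ would be obtained from $\ba$ by lowering a negative entry. By (\ref{ubound}) it would have $u\ge g+2$, contrary to Theorem \ref{split}(i).

Consider the subfield of $\CC(X)$ generated by ratios of sections of $L$. It contains $\CC(\PP^1)$, because $h^0(L\otimes A^{-1})>0$. It is strictly larger, because the sections of $\pi_*L$ generate a subsheaf of rank $2$. A simply branched cover has full symmetric monodromy group, so there are no intermediate fields. The subfield is therefore $\CC(X)$.

(ii) It is enough to treat $D=p$. If $h^1(L\otimes A(p))=r-1$, then $h^0(L\otimes A(p))>h^0(L\otimes A)$. The negative entries of $\ba$ are at most $-3$, so the type of $L(p)$ must be obtained by raising $a_1$ or $a_2$. By (\ref{ubound}) it has $u\ge g+e-2$, again a contradiction.
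\end{proof}

\begin{lemma}\label{small}
If $P$ is a globally generated line bundle with $\deg P\le se+1$, then $P\cong A^i$ for some $i\ge0$, and $h^0(P)=i+1$. In particular $h^0(A)=2$.
\end{lemma}

\begin{proof}
Suppose that $\pi_*P$ has two summands of non-negative degree. Each contributes at least $h^1(P)$ to $h^1(\End\pi_*P)$, and $h^1(P)\ge g+1-\deg P\ge g-se$. Since $g>2se$, this contradicts Theorem \ref{split}(i).

So $\pi_*P$ has just one summand $\cO_{\PP^1}(i)$ with $i\ge0$. All sections of $P$ come from the corresponding homomorphism $A^i\to P$. This homomorphism is therefore surjective, and hence an isomorphism.
\end{proof}

\begin{propn}\label{count}
The set $\Sigma$ has at least $C_{e-2}^{\,2s+1}$ elements.
\end{propn}

\begin{proof}
By Theorem \ref{split}(iii) we must bound $N(\ba)$. Let $\mathbf b$ be any splitting type with $b_2-b_3\ge2$, and put $\mathbf b'=(b_1-1,b_2-1,b_3,\dots,b_e)$. We claim that
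$$N(\mathbf b)\ge C_{e-2}\,N(\mathbf b').$$
Since $a_2\ge s$ and $a_3=-s-2$, the claim can be applied $2s+1$ times starting from $\ba$. This gives the result, because every diagram can be emptied by moves.

Record the boundary of $\Gamma(\mathbf b)$ as a doubly infinite word in horizontal steps $\mathsf h$ and vertical steps $\mathsf v$. It is a concatenation of blocks of length $e$ indexed by $j\in\mathbb Z$. The $i$-th letter from the end of block $j$ is $\mathsf h$ exactly when $b_i+j\ge0$. A move replaces $\mathsf{hv}$ by $\mathsf{vh}$ at all places in one residue class modulo $e$.

Cut the word into windows, each consisting of the last two letters of block $j$ followed by the first $e-2$ letters of block $j+1$. If any of the last $e-2$ letters of a window is $\mathsf h$, then so are its first two letters. The window with $j=-b_2$ is $\mathsf h^2\mathsf v^{e-2}$.

Now carry the first two letters of a window past the other $e-2$ by $2(e-2)$ adjacent transpositions, preserving the order within each group. The ways of doing this correspond to standard tableaux on a $2\times(e-2)$ rectangle, so there are $C_{e-2}$ of them. Perform each transposition in all windows at once. In each window it either exchanges equal letters or replaces $\mathsf{hv}$ by $\mathsf{vh}$, and the latter happens for $j=-b_2$. So it is a move. The final word is the boundary of $\Gamma(\mathbf b')$, which proves the claim.
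\end{proof}

\section{Dual spans and stable bundles}

In this section we fix $L\in\Sigma$ and write $F=F_L$. For a coherent sheaf $S$ on $X$ put
$$\delta(S)=e\rk S-\deg S .$$
This function is additive in exact sequences, and $\delta(F)=1$. A bundle with $\delta=1$ is stable if and only if all its non-zero subsheaves have $\delta\ge1$. In that case its non-zero quotient bundles of smaller rank have slope at least $e$.

\begin{lemma}\label{sections}
For $0\le j\le s$, the map $H^0(L)^*\otimes H^0(A^j)\to H^0(F\otimes A^j)$ given by {\rm(\ref{span})} is an isomorphism. Consequently
$$h^0(F)=r+1,\qquad\Hom(A,F)=0 .$$
Moreover $\hom(F,A)=r-1$.
\end{lemma}

\begin{proof}
The map is injective because $\deg A^j<\deg L$. Tensor (\ref{points}) by $A^j$. Since $A^j$ is special and the points $p_i$ are general, $h^0(A^j(p_i))=h^0(A^j)=j+1$. By (\ref{hL}), $h^0(L\otimes A^j(-D))=2(j+1)$. Hence $h^0(F\otimes A^j)\le(r+1)(j+1)$, and the map is bijective.

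The case $j=0$ gives $h^0(F)=r+1$. The case $j=1$ and the pencil trick then give $H^0(F\otimes A^{-1})=0$. Finally, by (\ref{span}), $\Hom(F,A)$ is the kernel of $H^0(L)\otimes H^0(A)\to H^0(L\otimes A)$. This kernel is $H^0(L\otimes A^{-1})$, which has dimension $r-1$.
\end{proof}

\begin{lemma}\label{stable}
The bundle $F$ is stable, and every stable quotient of $F$ of slope $e$ is isomorphic to $A$.
\end{lemma}

\begin{proof}
Let $U=\cO_{\PP^1}(a_1)\oplus\cO_{\PP^1}(a_2)\subset\pi_*L$. The evaluation map of $L$ is the composite of surjections
$$H^0(L)\otimes\cO\to\pi^*U\to L,$$
whose kernels are $(A^{-1})^{\oplus(r-1)}$ and $A^{r-1}\otimes L^{-1}$. Dualizing, we obtain
$$0\to R\to F\to A^{\oplus(r-1)}\to0,$$
where $R=L\otimes A^{1-r}$ has degree $e-1$. A stable subsheaf of $F$ of slope at least $e$ must therefore map non-trivially to $A$, and so be isomorphic to $A$. This is excluded by Lemma \ref{sections}. Thus $F$ is stable.

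Let $T=F/S$ be stable of slope $e$, so that $\delta(S)=1$. If $R\subset S$, then $\Hom(A,T)\ne0$ and $T\cong A$. Otherwise $S\cap R=0$, and $S$ embeds in $A^{\oplus(r-1)}$. If $\rk S<r-1$, then $T$ maps onto the sheaf $A^{\oplus(r-1)}/S$, which has positive rank.

To identify this sheaf, note that $S\otimes A^{-1}\subset\cO^{\oplus(r-1)}$ has degree $-1$. The dual of its saturation is globally generated, so it cannot have degree $1$. The saturation therefore has degree $0$ and is a direct summand $\cO^{\oplus j}$. If $j<r-1$, then $T$ maps onto $A$, and again $T\cong A$. If $j=r-1$, then $S\otimes A^{-1}$ has colength $1$ in $\cO^{\oplus(r-1)}$. It then has a non-zero section, contrary to Lemma \ref{sections}.
\end{proof}

\begin{propn}\label{exist}
There is a stable bundle of rank $n$ and degree $ne$ which contains $F\oplus\cO^{\oplus s}$ as a subsheaf.
\end{propn}

\begin{proof}
We construct bundles $F=F_0\subset F_1\subset\dots\subset F_s$. Given $F_{i-1}$, put $b=e$ if $i<s$ and $b=e+1$ if $i=s$. Choose general points $p_1,\dots,p_b$ of $X$ and general vectors $v_j$ in the fibres $F_{i-1}|_{p_j}$. Let $F_i$ be the sheaf of rational sections of $F_{i-1}\oplus\cO$ that have at most simple poles at the $p_j$, in the directions $(v_j,1)$. With $D=\sum p_j$ and $Q_i=\cO(D)$, there is an exact sequence
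\begin{equation}\label{step}
0\to F_{i-1}\to F_i\to Q_i\to0 .
\end{equation}
Then $F_i\supset F\oplus\cO^{\oplus i}$. We have $\delta(F_i)=1$ for $i<s$, and $\delta(F_s)=0$. Since the points are general, the $Q_i$ are pairwise non-isomorphic and $h^0(Q_i)=1$. Hence $Q_i\not\cong A$ and $h^0(F_i)=r+i+1$.

Let $P$ be a line bundle fixed before the $(p_j,v_j)$ are chosen. A homomorphism $F_{i-1}\oplus\cO\to P$ extends to $F_i$ exactly when it kills every $(v_j,1)$. No non-zero homomorphism kills all vectors of the form $(v,1)$ at all points. Therefore
\begin{equation}\label{kill}
\hom(F_i,P)=\max\{0,\ \hom(F_{i-1},P)+h^0(P)-b\}.
\end{equation}
Starting from $\hom(F_0,A)=s(e-2)+1$, we get $\hom(F_i,A)=(s-i)(e-2)+1$ for $i<s$, and
\begin{equation}\label{noA}
\Hom(F_s,A)=0 .
\end{equation}

We next check that no subsheaf $Q_i(-x)$, with $x\in X$, lifts to $F_i$. Put $\rho=\rk F_{i-1}$. Up to sign, the class of (\ref{step}) is the image of $(v_j)$ under the coboundary map $F_{i-1}|_D\to H^1(F_{i-1}(-D))$. The image of this map has dimension at least $b\rho-(\rho+1)>\rho+1$. For each $x$, the classes for which $Q_i(-x)$ lifts form the kernel of
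$$H^1(F_{i-1}(-D))\to H^1(F_{i-1}(x-D)),$$
which has dimension at most $\rho$. The union of these kernels has dimension at most $\rho+1$, so a general choice of $(v_j)$ avoids it.

We now prove the following statement by induction on $i<s$.

\smallskip
$(*_i)$ {\it The bundle $F_i$ is stable, its stable quotients of slope $e$ are isomorphic to $A$ or to $Q_i$, and $\hom(F_i,Q_i)=1$.}
\smallskip

For $i=0$ the references to $Q_i$ are omitted, and the statement is Lemma \ref{stable}. Assume $(*_{i-1})$, where $1\le i\le s$. Let $T$ be a stable quotient of $F_i$, of smaller rank and of slope at most $e$. There are three possibilities for the composite $F_{i-1}\to T$.

If it is zero, then $T\cong Q_i$, and so $i<s$.

If it is injective, then $\rk T=\rho$. The kernel of $F_i\to T$ is a line bundle of degree at least $\deg F_i-e\rho=b-1$, and it embeds in $Q_i$. Some $Q_i(-x)$ then lifts to $F_i$, which we have excluded.

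If it is neither zero nor injective, its image has slope at least $e$. So the image is $T$, and $T$ has slope $e$. By $(*_{i-1})$, either $T\cong A$, or $i\ge2$ and $T\cong Q_{i-1}$. The second case is impossible, because (\ref{kill}) gives $\Hom(F_i,Q_{i-1})=0$.

Suppose that $i<s$. We have shown that $T$ is $A$ or $Q_i$. In particular $F_i$ has no destabilizing quotient. A non-zero map $F_{i-1}\to Q_i$ would have image of degree at least $e$. It would thus be surjective, contrary to $(*_{i-1})$. Hence $\hom(F_i,Q_i)=1$, and $(*_i)$ holds.

For $i=s$ the only possibility is $T\cong A$, and this is ruled out by (\ref{noA}). So $F_s$ is stable.
\end{proof}

\section{Connected components of Brill--Noether loci}

We now prove (A) and (B). Write $B=B(n,ne,n+1)$ and, for $L\in\Sigma$, define
$$Z_L=\{E\in B\mid\Hom(F_L,E)\ne0\}.$$
This set is closed by semicontinuity. It is non-empty by Proposition \ref{exist}, since $h^0(F_L\oplus\cO^{\oplus s})=n+1$.

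\begin{lemma}\label{structure}
If $E\in Z_L$, then $h^0(E)=n+1$ and the sections of $E$ generate a subsheaf isomorphic to $F_L\oplus\cO^{\oplus s}$. The kernel of $H^0(E)\otimes\cO\to E$ is $L^{-1}$. In particular the sets $Z_L$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $F=F_L$. A non-zero map $F\to E$ is injective, since otherwise its image would have slope at least $e$. Its image is saturated, since otherwise the saturation would have slope at least $e$. So $Q=E/F$ is a vector bundle of rank $s$.

Let $W$ be a complement of $H^0(F)$ in $H^0(E)$. Then $\dim W\ge s$, and $W$ embeds in $H^0(Q)$. All the assertions will follow once we show that $W\otimes\cO\to Q$ is injective.

Suppose that it is not, and take a minimal subspace $W'\subset W$ for which $W'\otimes\cO\to Q$ is not injective. Write $\dim W'=j+1$. By minimality the image $Q'$ has rank $j$, where $1\le j\le s$. We thus have an exact sequence
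\begin{equation}\label{circuit}
0\to P^{-1}\to W'\otimes\cO\to Q'\to0
\end{equation}
in which $P$ is a line bundle generated by $W'^*$. Again by minimality, $W'^*\to H^0(P)$ is injective.

The inverse image of $Q'$ in $E$ has rank $r+j$ and degree $re-1+\deg P$. Its slope is at most $e$, so $\deg P\le je+1$. By Lemma \ref{small}, $P\cong A^i$ with $i\le j$ and $h^0(P)=i+1$. It follows that $i=j$ and $W'^*=H^0(A^j)$. Hence (\ref{circuit}) is pulled back from $\PP^1$, and $Q'\cong A^{\oplus j}$.

The evaluation map $\epsilon:W'\otimes\cO\to E$ sends $P^{-1}$ into $F$. By Lemma \ref{sections},
$$\Hom(P^{-1},F)=H^0(F)\otimes W'^*.$$
So there is a homomorphism $\theta:W'\otimes\cO\to F$ which agrees with $\epsilon$ on $P^{-1}$. Then $\epsilon-\theta$ induces a map $Q'\to E$ lifting the inclusion $Q'\subset Q$. This gives $A\subset E$, contrary to the stability of $E$.
\end{proof}

\begin{lemma}\label{key}
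Let $E\in B$, and let $V\subset H^0(E)$ be a subspace of dimension $n+1$ which generates $E$ generically. If $P^{-1}$ is the kernel of $V\otimes\cO\to E$, then
$$h^1(P\otimes A)\ge r-1 .$$
\end{lemma}

\begin{proof}
Let $G$ be the image of $V\otimes\cO$, and let $\ell$ be the length of $E/G$. Then $\deg P=ne-\ell$. Since $E$ is stable of slope $e$ and rank $n>1$, we have $\Hom(E,A)=0$. Hence
$$\hom(G,A)\le\dim\Ext^1(E/G,A)=\ell .$$
The exact sequence
$$0\to\Hom(G,A)\to V^*\otimes H^0(A)\to H^0(P\otimes A)$$
now gives $h^0(P\otimes A)\ge2(n+1)-\ell$. By Riemann--Roch,
\begin{align*}
h^1(P\otimes A)&\ge2(n+1)-\ell-(ne-\ell+e+1-g)\\
&=2n-se-3=r-1 .\qedhere
\end{align*}
\end{proof}

\begin{propn}\label{open}
For every $L\in\Sigma$, the set $Z_L$ is open in $B$.
\end{propn}

\begin{proof}
Suppose not. Universal bundles exist \'etale locally on $M(n,ne)$. So we can find a smooth connected pointed curve $(T,0)$ and a bundle $\mathcal E$ on $X\times T$ such that $E_0\in Z_L$ and $E_t\in B\setminus Z_L$ for $t\ne0$. We shall shrink $T$ around $0$ as needed.

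By Lemma \ref{structure} and semicontinuity, $h^0(E_t)=n+1$ for all $t$. The spaces $H^0(E_t)$ therefore form a vector bundle, which we trivialize as $V\otimes\cO_T$. The $n$-th exterior power of the evaluation map gives linear maps
$$\sigma_t:V^*\cong\textstyle\bigwedge^nV\to H^0(\det E_t).$$
By Lemma \ref{structure}, the image of $\sigma_0$ is the complete series $|L|$ together with a fixed divisor. Thus $\sigma_0$ has rank $r+1$, and we may assume that $\sigma_t$ has rank at least $r+1$ for all $t$. In particular $V$ generates each $E_t$ generically.

Let $\mathcal D$ be the largest divisor on $X\times T$ along which all these sections of $\det\mathcal E$ vanish. It contains no fibre $X\times\{t\}$. Put $\mathcal P=(\det\mathcal E)(-\mathcal D)$. The space $V^*$ generates $\mathcal P$ outside a finite set, which we may assume lies in $X\times\{0\}$. Then the kernel of $V\otimes\cO\to E_t$ is $P_t^{-1}$ for $t\ne0$, while
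$$P_0\cong L(D)$$
for some divisor $D\ge0$.

By Lemma \ref{key}, $h^1(P_t\otimes A)\ge r-1$ for $t\ne0$. By semicontinuity the same holds for $t=0$, and Lemma \ref{free}(ii) gives $D=0$. So $P_0\cong L$.

We now have
$$h^0(P_t)\ge r+1=h^0(P_0),\qquad h^1(P_t\otimes A)\ge r-1=h^1(P_0\otimes A).$$
Near $0$ both inequalities must be equalities, which means that $P_t\in\Sigma$. Since $\Sigma$ is finite, $P_t\cong L$ for all $t$.

For $t\ne0$ the sections of $E_t$ therefore generate the cokernel of a map $L^{-1}\to V\otimes\cO$ given by a surjection $V^*\to H^0(L)$. This cokernel is $F_L\oplus\cO^{\oplus s}$. Hence $E_t\in Z_L$, a contradiction.
\end{proof}

We can now prove assertion (A).

\begin{thm}\label{main}
Let $e\ge4$ and $s\ge1$, let $X$ be a general $e$-gonal curve of genus $se(e-2)+3e-4$, and let $n=s(e-1)+2$. Then
$$\beta(n,ne,n+1)=n(s+1)>0,$$
and the sets $Z_L$, for $L\in\Sigma$, are distinct connected components of $B(n,ne,n+1)$. There are at least $C_{e-2}^{\,2s+1}\ge8$ of them. Each is irreducible of dimension $n(n-1)-s$.
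\end{thm}

\begin{proof}
The sets $Z_L$ are non-empty and closed. They are disjoint by Lemma \ref{structure} and open by Proposition \ref{open}. Their number is bounded below in Proposition \ref{count}. It remains to prove the last assertion.

Put $G=F_L\oplus\cO^{\oplus s}$. The bundles $E\supset G$ of rank $n$ and degree $ne$ correspond, by duality, to the torsion quotients of $G^*$ of length $se+1$. These form a smooth irreducible Quot scheme of dimension $n(se+1)$. By Lemma \ref{structure}, the open subset where $E$ is stable maps onto $Z_L$, and the fibres are the orbits of $\Aut G$. Hence $Z_L$ is irreducible.

The stabilizers are the scalars, and
$$\dim\Aut G=1+s^2+s(r+1)=1+s(n+1).$$
So $\dim Z_L=n(se+1)-s(n+1)=n(n-1)-s$.
\end{proof}

\begin{cor}[Assertion (B)]\label{ranks}
Let $n\ge5$, and let $X$ be a general $(n-1)$-gonal curve of genus $n^2-n-4$. Then $B(n,n(n-1),n+1)$ is disconnected, and its Brill--Noether number is $2n$.
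\end{cor}

\begin{proof}
This is Theorem \ref{main} with $s=1$ and $e=n-1$.
\end{proof}

\begin{rem}
(i) By Serre duality, Theorem \ref{main} holds also for the locus $B(n,\,n(2g-2-e),\,n(g-e)+1)$.

(ii) We do not claim that the $Z_L$ are the only components of $B$.

(iii) The proof depends on the slope being exactly $e$. For smaller slopes $\Hom(E,A)$ need not vanish, and Lemma \ref{key} is lost. For larger slopes $E$ may contain $A$, and Lemma \ref{structure} is lost. Both can happen for strictly semistable bundles of slope $e$. This is why the argument does not decide the coprime or the semistable case.
\end{rem}

\section{The tetragonal case}

For $e=4$ the invariants are $g=8s+8$, $n=3s+2$ and
$$\ba=(s+1,\ s,\ -s-2,\ -s-3).$$
Theorem \ref{main} takes the following form.

\begin{thm}
On a general tetragonal curve of genus $8s+8$, with $s\ge1$, the locus $B(3s+2,12s+8,3s+3)$ has Brill--Noether number $(s+1)(3s+2)$ and at least $2^{2s+1}$ connected components.
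\end{thm}

In this case disconnectedness can be seen without the enumeration in Theorem \ref{split}(iii).

\begin{propn}
If $e=4$, then $L\mapsto K\otimes L^{-1}$ is an involution of $\Sigma$ without fixed points.
\end{propn}

\begin{proof}
By duality, $\pi_*(K\otimes L^{-1})\cong(\pi_*L)^*(-2)$. The type $\ba$ is invariant under $a\mapsto-a-2$, so we do obtain an involution of $\Sigma$.

Suppose that $L^2\cong K$. The trace then defines a non-degenerate symmetric form on $\pi_*L$ with values in $\cO_{\PP^1}(-2)$. This splits $\End\pi_*L$ into self-adjoint and skew-adjoint parts, and $\pi_*\cO$ acts by self-adjoint endomorphisms. The skew-adjoint part is $(\bigwedge^2\pi_*L)(2)$. It has a summand of degree $-2s-3$, and hence non-zero $H^1$. This contradicts Theorem \ref{split}(ii).
\end{proof}

\begin{exa}
Take $s=1$, so that $X$ has genus $16$ and $B=B(5,20,6)$. The line bundles $P$ of degree $20$ with $h^0(P)\ge6$ are the bundles $K(-D)$, with $D$ effective of degree $10$. They form an irreducible variety of dimension $10=\beta(5,20,6)$, and one might expect their dual spans to fill out a component of $B$.

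For general $D$, however, $h^1(P\otimes A)=h^0(A^{-1}(D))=0$. Lemma \ref{key} would require $h^1(P\otimes A)\ge3$, so the dual span of $P$ is not stable. Instead, $B$ has at least eight connected components of dimension $19$. They are indexed by the line bundles $L$ of degree $15$ with $h^0(L)=5$ and $h^0(L\otimes A)=7$. The component $Z_L$ consists of the stable bundles which contain $F_L\oplus\cO$ with colength $5$.
\end{exa}

\end{document}
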